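# The speed limit of spatial evolution and the waiting time for any number of mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spatial Moran model on a $d$-dimensional torus of $N$ cells, with beneficial mutations at rate $\mu$ per cell. We prove the speed limit predicted by Martens and Hallatschek: for small $\mu$, the rate of adaptation saturates in $N$ at a value of order $\mu^{1/(d+1)}$. We identify the sharp constant and the whole crossover in $N$. The main theorem states that the waiting time for $k$ mutations is asymptotically equal to that in the continuum model of Foo, Leder and Schweinsberg whenever $\mu N^{1/k}\to0$, however large $k$ is. We compute this time as $k\to\infty$ and find a transition when $k$ is logarithmic in the population size. In $d=1$ we obtain Tracy–Widom fluctuations in a polynomial window of times.

## 1. Introduction

### 1.1 The model

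Fix $d\ge1$ and a nondecreasing function $r:\mathbb Z\to[0,R]$ with
$$a:=r(1)>b:=r(-1)>0 .$$
There is one cell at each site of $\mathbb T=(\mathbb Z/L\mathbb Z)^d$, and $N=L^d$. The *type* $h_t(x)$ is the number of mutations carried by the cell at $x$, and $h_0\equiv0$. The dynamics are as follows.

- Each $h(x)$ increases by one at rate $\mu$.
- For each ordered pair $(y,x)$ of neighbours, $h(x)$ is replaced by $h(y)$ at rate $r(h(y)-h(x))$.

The main example is $r(n)=(1+s)^n/(1+(1+s)^n)$. Here type $i$ has fitness $(1+s)^i$, neighbours compete at rate one, and the winner is chosen with probability proportional to fitness. We study the waiting time and the rate of adaptation,
$$\sigma_k=\inf\{t:\max_xh_t(x)\ge k\},\qquad V(\mu,L)=\lim_{t\to\infty}h_t(0)/t .$$

With two consecutive types and no mutation, the set $\xi_t$ of fitter cells is the biased voter model. Started from one site of $\mathbb Z^d$, it survives with probability $p=1-b/a$. Bramson and Griffeath [5] proved that there is a norm $\|\cdot\|$, with balls $B(x,u)$, such that for each $\varepsilon>0$, almost surely on survival,
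$$B(0,(1-\varepsilon)t)\subset\xi^0_t\subset B(0,(1+\varepsilon)t)\quad\text{for all large }t. \tag{1}$$
Balls are intersected with the lattice where appropriate, and on a torus $\|\cdot\|$ denotes the quotient distance. Let $D\subset\mathbb R^d$ be the unit ball and $|D|$ its volume. For $d=1$, $D=[-(a-b),a-b]$.

The *continuum model* is a Poisson process of intensity $\mu$ on $(\mathbb R/L\mathbb Z)^d\times[0,\infty)$, whose points are independently marked with probability $p$. Write $(x,s)\prec(y,t)$ if $s<t$ and $\|y-x\|\le t-s$. Let $\hat\sigma_k$ be the first time at which there is a chain $z_1\prec\dots\prec z_k$ whose first $k-1$ points are marked.

This is the waiting time of Foo, Leder and Schweinsberg [9] with rates $\mu_1=\dots=\mu_{k-1}=p\mu$ and $\mu_k=\mu$, and with $D$ in place of a Euclidean ball. Longest chains of marked points define the polynuclear growth (PNG) model, a connection noted in [6].

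### 1.2 Previous results

For lattice models, Durrett and Moseley [8] and Durrett, Foo and Leder [7] treated $k=2$. The continuum model was introduced in [7] as an approximation suggested by (1). In that model, [9] found the limit laws for fixed $k$ with equal mutation rates, and Chao and Schweinsberg [6] did so for fixed $k$ with increasing rates.

In well-mixed populations the rate of adaptation diverges with $N$; see Yu, Etheridge and Cuthbertson [19] and Schweinsberg [16]. Martens and Hallatschek [12] predicted, from scaling arguments and simulations of a discrete-generation model, that space changes this. They predicted that $V$ saturates at order $\mu^{1/(d+1)}$ once $L\gg\mu^{-1/(d+1)}$. The prediction was applied to cancer in [13]. Otwinowski and Krug [14] related it to KPZ growth and Tracy–Widom statistics. We know of no earlier proof of these predictions for a model with stochastic reproduction.

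### 1.3 New results

Put $\ell=(p\mu)^{-1/(d+1)}$. Let $\Lambda(t)$ be the length of the longest chain between $(0,0)$ and $(0,t)$ in a unit Poisson process on $\mathbb R^d\times\mathbb R$. Define
$$\kappa=\lim_{t\to\infty}\frac{\Lambda(t)}t,\qquad J(w)=-\lim_{n\to\infty}\frac1n\log P(\Lambda(wn)\ge n).$$
Section 7 shows that $\kappa/|D|^{1/(d+1)}$ lies between positive constants depending only on $d$, and that $J$ is a decreasing bijection from $(0,1/\kappa]$ onto $[0,\infty)$.

**Theorem 1 (speed limit).** There is a function $v$, depending only on $D$, with $v(y)\sim y^d$ as $y\to0$ and $v(y)\to\kappa$ as $y\to\infty$, such that
$$V(\mu,L)\sim \ell^{-1}v(L/\ell)$$
as $\mu\to0$ and $L\to\infty$ at arbitrary relative rates. In particular, if $L/\ell\to\infty$, however fast, then
$$V(\mu,L)\sim\kappa\,(p\mu)^{1/(d+1)} .$$
For $d=1$ the right side equals $(a-b)\sqrt{2\mu/a}$.

The function $v(y)$ is the PNG growth speed on a torus of side $y$. For $d=1$ it is known [3, 10] to be $\kappa I_1(2y/\kappa)/I_0(2y/\kappa)$, where $I_0,I_1$ are modified Bessel functions. We do not use this formula.

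**Theorem 2 (validity of the continuum model).** Let $\mu,L,k$ vary in any way such that $L\to\infty$ and $\mu N^{1/k}\to0$. Then the two models can be coupled so that $\sigma_k/\hat\sigma_k\to1$ in probability.

The condition on $\mu N^{1/k}$ cannot be dropped. If $k\ge2$ is fixed and $N\mu^k\to\infty$, a single cell collects $k$ mutations in a time of order $(N\mu^k)^{-1/k}$, which is much less than $\hat\sigma_k$.

**Theorem 3 (many mutations).** In the setting of Theorem 2, suppose that $k\to\infty$, $L/\ell\to\infty$ and $k^{-1}\log (N/\ell^d)\to\beta\in[0,\infty]$. Then, in probability,
$$\sigma_k\sim\begin{cases}k\ell/\kappa, & \beta=0,\\[2pt] J^{-1}(\beta)\,k\ell, & 0<\beta<\infty,\\[2pt] \dfrac{(d+1)k}{e\,(p\,d!\,|D|)^{1/(d+1)}}\,(N\mu^k)^{-1/((k-1)d+k)}, & \beta=\infty .\end{cases}$$
For $d=1$, $\kappa=\sqrt{2(a-b)}$ and $J(w)=2\cosh^{-1}(1/(\kappa w))-2\sqrt{1-\kappa^2w^2}$.

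Thus, when $\beta=0$, the waiting time is set by the rate of adaptation. When $\beta>0$, an exceptional patch of tissue gets there first.

**Theorem 4 (fluctuations).** Let $d=1$, $\mu\to0$, $L/t\to\infty$, and $\mu^{-1/2}\ll t\le\mu^{-c}$ for some $c<4/7$. Put $m=(a-b)\sqrt{2\mu/a}\,t$. Then $2(h_t(0)-m)/m^{1/3}$ converges in law to the GOE Tracy–Widom distribution.

**Method.** The model is not monotone, because a front between types that differ by two or more moves faster than (1) allows. The papers [6, 9] note that such fronts make it unclear even how to formulate a more general continuum model. They do occur in a large system. We show that, from any configuration, a site spends little time just behind the front of its own type. So a new mutant is almost always born deep inside its parent type, which shields it from lower types. A first-moment bound turns this into a statement about all ancestral lines at once.

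**Scope.** The rule $r$ is fixed, is bounded, and depends only on type differences. We do not treat absolute birth rates $(1+s)^i$ as in [7], or fluctuations at fixed $\mu$.

Below, $C$ and $c$ are positive constants that may depend on $d$, $r$ and parameters declared fixed. "W.h.p." means with probability tending to one.

## 2. Ancestry and growth on the torus

We use a graphical construction in the style of Harris [11]. Mutations form a Poisson process of rate $\mu$ on $\mathbb T\times[0,\infty)$. Independently, for each ordered pair of neighbours, *arrows* $y\to x$ occur at rate $R$, with independent uniform labels $U\in[0,R]$. At an arrow, $h(x)$ becomes $h(y)$ if $U\le r(h(y)-h(x))$. Let $\mathcal F_t$ be the history up to time $t$.

A *path* moves forward in time and jumps only along arrows. It is *open* if it obeys two rules:

- it jumps only along arrows with $U\le a$;
- it never stays at $x$ when an arrow with $U\le b$ points to $x$.

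The set $\xi^A_t$ reached at time $t$ by open paths from $A\times\{0\}$ is the biased voter model, and $\xi^{A\cup A'}_t=\xi_t^A\cup\xi_t^{A'}$. The *cluster* of a space-time point is the set reached from it by open paths. A mutation has *type $j$* if it raises a type from $j-1$ to $j$.

**Lemma 5.** (a) The type is nondecreasing along open paths.

(b) Each mutation $z'$ of type $j+1\ge2$ has a *parent* $z$, determined by the history before $z'$. The parent is a mutation of type $j$, joined to $z'$ by a path on which the type is $j$. This path can break a rule of openness only if, just before, its position has a neighbour of type at most $j-2$.

*Proof.* (a) After an arrow $y\to x$ with $U\le a$ we have $h(x)\ge h(y)$. An arrow with $U>b$ cannot decrease $h(x)$.

(b) Trace backwards from $z'$. Suppose we are at $x$, with type $j$, and meet an arrow $y\to x$. Consider the types just before the arrow.

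- If $h(x)=h(y)=j$, move to $y$ when $U\le b$ and stay otherwise. No rule is broken.
- If $h(y)=j\ne h(x)$, move to $y$. Here $U\le r(j-h(x))$, so $U>a$ forces $h(x)\le j-2$.
- If $h(x)=j\ne h(y)$, stay. Here $U>r(h(y)-j)$, so $U\le b$ forces $h(y)\le j-2$.

Since $h_0\equiv0$, we eventually reach a mutation of type $j$. ∎

A parent–child pair is a *link*. Each mutation of type $k$ is the end of a unique *line* $z_1,\dots,z_k$, in which $z_i$ has type $i$ and is the parent of $z_{i+1}$.

**Lemma 6.** Fix $\varepsilon\in(0,1)$ and let $L,\rho\to\infty$ at arbitrary relative rates. On $\mathbb T$:

(a) W.h.p., for all $t\ge0$,
$$B(0,(1-\varepsilon)(\rho+t))\subset\xi_t^{B(0,\rho)}\subset B(0,(1+\varepsilon)(\rho+t)).$$

(b) Both $P(\xi^0_\rho\neq\emptyset)$ and $P(B(0,(1-\varepsilon)t)\subset\xi^0_t\text{ for all }t\ge\rho)$ tend to $p$.

*Proof.* (a) First work on $\mathbb Z^d$. Let $\varepsilon'>0$ be small and $s=\rho/(1+\varepsilon')$. By (1), given $\xi^0_s\ne\emptyset$, w.h.p. $\xi^0_s\subset B(0,\rho)$ and $\xi^0_{s+t}\supset B(0,(1-\varepsilon')(s+t))$ for all $t\ge0$. The process started from $B(0,\rho)$ at time $s$ then contains $\xi^0_{s+t}$. That process is independent of the conditioning event, so the inner bound follows. Taking $s=\rho/(1-\varepsilon')$ gives the outer bound in the same way.

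For a small constant $c$, the outer bound shows that w.h.p. nothing wraps around the torus while $\rho,t\le cL$. So (a) holds on $\mathbb T$ in that range.

Fix a small $\delta<c$ and an integer $n_0$ with $n_0cL$ larger than twice the diameter. Choose boundedly many sites $x_i$ such that every point of the continuous torus is within $\delta L/2$ of one of them. Start a process from each $B(x_i,\delta L)$ at each time $ncL$, $n\le n_0$. By the case already proved, w.h.p. each of these lies between $B(x_i,t+\delta L/2)$ and $B(x_i,t+2\delta L)$ at all ages $t\le cL$.

On this event, suppose $B(0,u)\subset\xi_{ncL}\subset B(0,u')$ with $u\ge2\delta L$. Additivity then gives
$$B(0,u+t-3\delta L)\subset\xi_{ncL+t}\subset B(0,u'+t+3\delta L),\qquad t\le cL .$$
Iterate this from time $cL$ if $\rho\le cL$, and from time $0$ otherwise. In both cases $\rho+t\ge cL$ throughout, so for small $\delta$ the accumulated error is below $\varepsilon(\rho+t)/2$. Within $n_0$ steps the inner ball is all of $\mathbb T$, which is absorbing.

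(b) The second event implies the first. For fixed $K$, the law of $\xi^0_K$ converges to its law on $\mathbb Z^d$. Letting $K\to\infty$ shows that the first probability has upper limit at most $p$. For large $K$, (1) gives $\xi^0_K\supset B(0,(1-\varepsilon/2)K)$ with probability close to $p$. Part (a), applied at time $K$ with $\varepsilon/2$, gives the matching lower bound for the second probability. ∎

The next lemma is our substitute for monotonicity.

**Lemma 7.** Let $L,\rho\to\infty$. For a site $y$ and a level $j$, let
$$X=\{t\ge0:\ h_t(y)\ge j>\min_{B(y,\rho)}h_t\}.$$
For each fixed $n$, the Lebesgue measure of $X$ satisfies $P(|X|>2n\rho)\le(1-p)^n+o(1)$. This holds uniformly in $y$, $j$, $\mu$ and the initial configuration.

*Proof.* Let $T_1$ be the first time at which $h(y)\ge j$, and let $T_{i+1}$ be the first such time from $T_i+2\rho$ on. Given $\mathcal F_{T_i}$, the cluster of $(y,T_i)$ lives for time $2\rho$ with probability $p+o(1)$.

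By Lemma 6(b) with $\varepsilon=1/2$, the probability that it lives this long but fails to contain $B(y,\rho)$ from then on is $o(1)$. If it does contain $B(y,\rho)$ from then on, Lemma 5(a) gives $X\subset\bigcup_{i'\le i}[T_{i'},T_{i'}+2\rho]$. The same inclusion holds if $T_{i+1}=\infty$. Apply this for $i\le n$. ∎

## 3. Scales and continuum estimates

Sections 3–6 assume the hypotheses of Theorem 2. Define
$$\tau=\max\{(N\mu)^{-1},\ (N\mu^k)^{-1/((k-1)d+k)}\},\qquad\theta=\mu\tau\min(\tau,L)^d .$$
The scale $\tau$ will be the order of the time per mutation. Direct calculation gives
$$N\mu\tau\,\theta^{k-1}=1,\qquad\theta^k=\min(1,\tau/L)^d\le1,\qquad\tau\to\infty,\qquad\mu\to0. \tag{2}$$

Let $H(T)$ be the length of the longest chain of marked points up to time $T$, and let $\zeta_n=\inf\{T\ge0:H(T)\ge n\}$. Then $\zeta_{k-1}\le\hat\sigma_k\le\zeta_k$.

We use Talagrand's inequality ([18]; see [1, Theorem 7.7.1]). If $H$ is the length of the longest chain in a Poisson process of finite mean, then
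$$P(H\le n)\,P(H\ge n')\le\exp\big(-(n'-n)^2/(4n')\big),\qquad 0\le n<n'. \tag{3}$$
It applies because changing one point changes $H$ by at most one, and $H\ge n$ is certified by $n$ points. The Poisson case follows from the product case by binomial approximation.

For $\alpha$ near 1, the *$\alpha$-model* is the continuum model with marking probability $\alpha p$ and order $\prec_\alpha$ given by $\|y-x\|\le\alpha(t-s)$. Denote its variables by $H_\alpha$ and $\hat\sigma_k(\alpha)$. Multiplying time by $\alpha$ restores the order $\prec$ and the marked intensity $p\mu$, and makes the total intensity $\mu/\alpha$. Hence
$$H_\alpha(T)\overset d=H(\alpha T),\qquad\alpha\hat\sigma_k(\alpha)\ge_{\rm st}\hat\sigma_k\ \ (\alpha>1),\qquad\alpha\hat\sigma_k(\alpha)\le_{\rm st}\hat\sigma_k\ \ (\alpha<1). \tag{4}$$

**Lemma 8.** (a) For $\varepsilon\le1$, $P(\hat\sigma_k\le\varepsilon k\tau)\le(C\varepsilon)^k$.

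(b) If $\theta$ is bounded away from zero, then $E(\zeta_{n+1}-\zeta_n)\le C\tau$ for all $n\ge0$.

(c) If $k$ is fixed and $\theta\to0$, then with $n=(k-1)d+k$,
$$P(\hat\sigma_k>t\tau)\to\exp\big(-(p\,d!\,|D|)^{k-1}t^n/n!\big).$$

*Proof.* (a) Give a chain ending at time $t_k$ the weight $e^{-t_k/(\varepsilon\tau)}$. In the expected total weight, the first point contributes a factor $N\mu\varepsilon\tau$. Each later point contributes at most $\mu\int_0^\infty e^{-u/(\varepsilon\tau)}|B(0,u)|\,du\le C\varepsilon\theta$. Use (2) and Markov's inequality.

(b) Wait for the first marked point above the end of the chain completed at time $\zeta_n$. For $u\ge\tau$, the wait exceeds $u$ with probability at most $e^{-c\theta u/\tau}$.

(c) Here $\tau=o(L)$, and the mean number of chains completed by time $t\tau$ is $(p\,d!\,|D|)^{k-1}t^n/n!$. A connected union of boundedly many distinct overlapping chains has $j>k$ points and diameter $O(\tau)$. The mean number of such sets is $O(N\tau^{-d}\theta^j)=O(\theta^{j-k})\to0$. So the factorial moments of the number of chains converge to those of a Poisson law. ∎

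## 4. Lines are almost chains

For $\eta>0$ put $\rho=\eta\tau$. Let $S$ be the event that
$$\xi^0_u\subset B(0,u+\rho/4)\quad\text{and}\quad B(0,u+\rho/2)\subset\xi_u^{B(0,\rho)}\qquad\text{for all }u\le\tau/\eta .$$
For fixed $\eta$, Lemma 6(a) with radii $\rho/8$ and $\rho$ gives $P(S)\to1$. From now on let $\eta\to0$ so slowly that $P(S)\to1$ and $\rho\to\infty$. Write $S_z$ for the translate of $S$ to the space-time point $z$. It depends only on arrows after $z$.

Fix an integer $K$. A mutation $z=(x,t)$ of type $j$ is called:

- *exposed* if some site of $B(x,\rho)$ has type less than $j-1$ at time $t$;
- *crowded* if its box $Q_z=(x+[-K,K]^d)\times(t,t+K]$ meets the box of an earlier mutation;
- *safe* if it is neither exposed nor crowded.

A link $(z,z')$ with $z'-z=(y,u)$ is *good* if $z$ is not crowded, $z'$ lies in the cluster of $z$, and
$$u\ge\sqrt\eta\,\tau,\qquad\|y\|\le(1+\sqrt\eta)u .$$
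Otherwise it is *bad*.

**Lemma 9.** If $z$ is safe, $S_z$ holds, and $\sqrt\eta\le u/\tau\le1/\eta$, then the link is good.

*Proof.* By Lemma 5(a), the type is at least $j-1$ on $B(x,s+\rho/2)$ at time $t+s$, for all $s\le u$. Suppose the path of Lemma 5(b) first breaks a rule at time $t+s$. Just before then it is in the cluster of $z$, hence in $B(x,s+\rho/4)$. So all its neighbours have type at least $j-1$, which contradicts Lemma 5(b). The path is therefore open, and $\|y\|\le u+\rho/4\le(1+\sqrt\eta)u$. ∎

Call a link $(z,z')$ *flagged* if $z'$ is not safe, or if $z$ is safe and the link is bad. We show that flagged links have small total weight.

The mean number of paths from a point that make $n$ jumps within time $u$ is $(2dRu)^n/n!$. So, for some constants $c_0,C_0>0$, the probability of a path from $(0,0)$ to $(y,u)$ is at most
$$q(y,u)=\exp\big(-c_0(\|y\|-C_0u)_+\big).$$
Put $\gamma=e\,(p\,d!\,|D|)^{1/(d+1)}$. Its value matters only in Case III of Section 6. Give a link the weight
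$$\omega(y,u)=\exp\Big(\frac\gamma\tau\Big(-u+\frac{\|y\|}{2C_0}\Big)\Big).$$
Consider a property $\mathcal P$ of links that is determined by the child's position and the history before the child. For a mutation $z$ at time $t$, let $W(\mathcal P)$ be the conditional expectation, given $\mathcal F_t$, of the total weight of the links from $z$ with property $\mathcal P$.

**Lemma 10.** With deterministic bounds that are uniform in $z$,
$$W(\text{all})\le C\theta,\qquad W(u<\delta\tau)\le C\sqrt\delta\,\theta,\qquad W(\text{flagged})=o(\theta).$$

*Proof.* Let $\pi(y,u)$ be the conditional probability that a mutation inserted at $z+(y,u)$ would form a link from $z$ with property $\mathcal P$. The compensation formula gives $W(\mathcal P)=\mu\sum_y\int_0^\infty\omega\pi\,du$, and $\pi\le q$. Let
$$g(y,u)=\exp\Big(-\frac\gamma{4\tau}\Big(u+\frac{\|y\|}{C_0}\Big)\Big).$$
Then $\log(\omega/g)=3\gamma(\|y\|-C_0u)/(4C_0\tau)$, so $\omega\sqrt q\le g$ for large $\tau$. Also $\mu\sum_y\int g\,du\le C\theta$. Let $\nu$ be the probability measure proportional to $g$. Since $\omega\pi\le g\sqrt\pi$, Jensen's inequality gives
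$$W(\mathcal P)\le C\theta\Big(\int\pi\,d\nu\Big)^{1/2}.$$
Under $\nu$, the variable $u/\tau$ is exponential with rate $\gamma/4$ and is independent of $y$. This proves the first two bounds.

By Lemma 9, a flagged link requires one of four events. Each contributes $o(1)$ to $\int\pi\,d\nu$.

1. $u/\tau\notin[\sqrt\eta,1/\eta]$. This set has $\nu$-measure $o(1)$.
2. $S_z$ fails. This has conditional probability $o(1)$.
3. $u\ge\sqrt\eta\,\tau>K$ and $z'$ is crowded. This has conditional probability at most $C\mu$.
4. $z'$ is exposed. Restart the process at time $t$. Up to a null set, $u$ then belongs to the set $X$ of Lemma 7 for the site $x+y$ and the level $j$. For each $y$, the contribution is at most $E\min(1,C|X|/\tau)$. This is $o(1)$ uniformly, because $\rho/\tau\to0$. ∎

**Proposition 11.** Fix $A,\delta>0$. W.h.p., every line $z_1,\dots,z_k$ completed by time $Ak\tau$ has at most $\delta k$ bad links.

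If $k\to\infty$, there are also constants $\delta_1,A_1>0$ such that w.h.p. every such line has at most $\delta k$ links of duration less than $\delta_1\tau$, and satisfies $\sum_i\|x_{i+1}-x_i\|\le A_1k\tau$. Here $z_i=(x_i,t_i)$.

*Proof.* Suppose $W(\mathcal P_i)\le c_i\theta$ for $i<k$. Sum over the lines whose $i$th link has property $\mathcal P_i$ for every $i$. Successive conditioning at $t_{k-1},\dots,t_1$ and (2) give
$$E\sum_{\rm lines}\exp\Big(\frac\gamma\tau\Big(-t_k+\frac1{2C_0}\sum_i\|x_{i+1}-x_i\|\Big)\Big)\le\frac{N\mu\tau}\gamma\prod_{i<k}(c_i\theta)=\frac1\gamma\prod_{i<k}c_i. \tag{5}$$
Requiring $z_1$ to be crowded multiplies this bound by $C\mu=o(1)$. Count that event as one more flag.

A mutation of type 1 is never exposed. So each bad link is either flagged or immediately preceded by a flag. A line with more than $\delta k$ bad links therefore has more than $\delta k/2$ flags. There are at most $2^k$ choices of their positions. By (5), Lemma 10 and Markov's inequality, such a line exists by time $Ak\tau$ with probability at most
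$$\big(Ce^{\gamma A}\,o(1)^{\delta/2}\big)^k .$$
This tends to zero whether or not $k$ is bounded.

In the same way, the other two failure probabilities are at most $(Ce^{\gamma A}\delta_1^{\delta/2})^k$ and $(Ce^{\gamma A-\gamma A_1/(2C_0)})^k$. Take $\delta_1$ small and $A_1$ large. ∎

**Lemma 12.** Fix $\alpha\in(1,1/p)$, and take $K$ large. The mutations can be coupled with the points of the $\alpha$-model, with equal times and bounded spatial displacements, so that in every good link $z$ is marked and $z\prec_\alpha z'$.

*Proof.* Let $E_z$ be the event that some open path from $z$ lasts for time $K$, or reaches sup-distance $K$ before then. It depends only on arrows pointing into $Q_z$. For $L>2K+2$ its probability $p_K$ does not depend on $L$, and $p_K\downarrow p$. Choose $K$ with $p_K\le\alpha p$.

Mark an uncrowded $z$ if $E_z$ holds. Mark a crowded $z$ by an independent coin with success probability $p_K$. Uncrowded mutations have disjoint boxes, so the marks are i.i.d. given the mutations. Add independent marks to raise the probability to $\alpha p$.

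Finally, displace each point uniformly in the unit cube around its site. This yields the $\alpha$-model. For a good link, $\|y\|+C\le\alpha u$ eventually, since $u\ge\rho\to\infty$. ∎

## 5. Chains can be realised

**Proposition 13.** Fix $\alpha\in(0,1)$ and $A,\delta>0$, and let $k\le k'\le2k$. There is a coupling under which, w.h.p., if $\hat\sigma_{k'}(\alpha)\le Ak\tau$, then some cell has type at least $k'-\delta k$ by time $\hat\sigma_{k'}(\alpha)+\tau^{1/2}$.

*Proof.* Put $M=\tau^{1/2}$ and $\alpha'=(1+\alpha)/2$. Let $G$ be the set of points $(x,t)$ whose cluster contains $B(x,\alpha'u)$ at time $t+u$ for all $u\ge\tau^{1/4}$. Let $G^+\supset G$ be the set of points whose cluster lives for time $\tau^{1/4}$. Both sets depend only on the arrows. By Lemma 6(b), each contains a given point with probability $p+o(1)$.

Consider the *blocks* $\{x\}\times[nM,(n+1)M)$. The indicator of $G^+$ has dependence range $\tau^{1/4}=o(M)$ in time. By Chebyshev's inequality, the density of $G^+$ in a block tends to $p$ in probability. The mean density of $G^+\setminus G$ tends to zero. So a given block is w.h.p. *fine*, meaning that $G$ has density at least $\alpha p$ in it.

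In each block choose, as a function of the arrows, a subset of density exactly $\alpha p$. Choose it inside $G$ if the block is fine.

Sample the $\alpha$-model independently of the arrows, and assign each of its points to a block by rounding its position. Move a marked point to a uniform point of the chosen subset of its block. Move an unmarked point to a uniform point of the rest of its block. Given the arrows, the moved points form a Poisson process of rate $\mu$. We use them as the mutations.

Take a chain attaining $\hat\sigma_{k'}(\alpha)$, selected without looking at the arrows. For $i<k'$, delete its $i$th point if that point's block is not fine, or if $t_{i+1}-t_i<\tau^{3/4}$.

By independence, the mean number of deletions of the first kind is $o(k)$. For the second kind, repeat the proof of Lemma 8(a) with the weight $e^{-t_{k'}/\tau}$. A gap shorter than $\tau^{3/4}$ contributes at most $C\tau^{-1/4}\theta$. So a chain completed by time $Ak\tau$ with at least $\delta k/2$ such gaps exists with probability at most $(C\tau^{-\delta/8})^k\to0$.

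Consecutive retained points are related by $\prec_\alpha$ and are at least $\tau^{3/4}\gg M$ apart in time. After the move they are related by $\prec_{\alpha'}$, and the earlier one lies in $G$. So the later one lies in its cluster. By Lemma 5(a), the types of the retained mutations strictly increase. ∎

## 6. Proof of Theorem 2

By Strassen's coupling theorem, it suffices to show that the Prokhorov distance between the laws of $\log\sigma_k$ and $\log\hat\sigma_k$ tends to zero. Passing to subsequences leaves three cases.

### Case I: $k$ is constant

By Lemma 8, we may assume that $\hat\sigma_k/\tau$ converges in law to a variable with values in $(0,\infty)$. Take $\delta<1/k$. Proposition 11, Lemma 12 and (4) give, for $\alpha>1$,
$$P(\sigma_k\le t\tau)\le P(\hat\sigma_k\le\alpha t\tau)+o(1).$$
Proposition 13 with $k'=k$ and (4) give, for $\alpha<1$,
$$P(\sigma_k\le t\tau+\tau^{1/2})\ge P(\hat\sigma_k\le\alpha t\tau)-o(1).$$
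Letting $\alpha\to1$ shows that $\sigma_k/\tau$ has the same limit law.

### Case II: $k\to\infty$ and $\theta$ is bounded away from zero

Let $m$ be the median of $\zeta_k$. By Lemma 8, $m\asymp k\tau$. Fix a small $\varepsilon>0$. By Lemma 8(b) and Markov's inequality, there is $\delta\in(0,1/2)$ such that both events
$$H((1-\varepsilon)m)\le(1-2\delta)k\qquad\text{and}\qquad H((1+\varepsilon)m)\ge(1+2\delta)k$$
have probability at least $1/3$. Then (3) gives
$$P\big(H((1-\varepsilon)m)\ge(1-\delta)k\big)+P\big(H((1+\varepsilon)m)\le(1+\delta)k\big)\le6e^{-\delta^2k/8}. \tag{6}$$
In particular, $\hat\sigma_k/m\to1$ in probability.

*Upper bound on $\sigma_k$.* Use (4), (6) and Proposition 13 with $\alpha=1-\varepsilon$ and $k'=\lceil(1+\delta)k\rceil$. W.h.p. $\sigma_k\le(1+\varepsilon)m/(1-\varepsilon)+\tau^{1/2}$.

*Lower bound on $\sigma_k$.* Put $\alpha=1+\varepsilon$ and $T=(1-3\varepsilon)m$, and use the coupling of Lemma 12. Suppose $\sigma_k\le T$. By Proposition 11, outside an event of probability $o(1)$, the corresponding line has:

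- $o(k)$ bad links;
- at most $\delta k/2$ links shorter than $\delta_1\tau$;
- total displacement at most $A_1k\tau$.

Delete $z_k$ and the first point of every bad or short link. At least $(1-\delta)k$ points remain. They are marked and at least $\delta_1\tau$ apart in time. By transitivity, consecutive remaining points are related by $\prec_\alpha$, except at $n=o(k)$ breaks.

We repair the breaks by shifting space-time. Suppose the $i$th break is between $(x,t)$ and $(x',t')$. Choose $s_i\in\delta_1\tau\mathbb Z\cap(t,t']$. Let $v_i\in\tau\mathbb Z^d$ be nearest to a shortest representative of $x'-x$. Define
$$\Phi(x,t)=\Big(x-\sum_{i:s_i\le t}v_i,\ \ t+C\tau\,\#\{i:s_i\le t\}\Big).$$
For a suitable $C$, the map $\Phi$ sends the remaining points to a $\prec_\alpha$-chain. It is injective and preserves volume, and it sends times up to $T$ to times up to $T+o(m)$.

For a deterministic $\Phi$ of this form, the image of the marked points is the restriction of a Poisson process of the same intensity. Also $\alpha(T+o(m))\le(1-\varepsilon)m$. By (4) and (6), the image contains a chain of length at least $(1-\delta)k$ with probability at most $6e^{-\delta^2k/8}$.

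There are only $e^{o(k)}$ possible maps $\Phi$. Indeed, we choose $o(k)$ times from $O(k)$ possibilities, and $o(k)$ integer vectors $v_i/\tau$ of total length $O(k)$. A union bound gives $P(\sigma_k\le T)\to0$. Hence $\sigma_k/m\to1$ in probability.

### Case III: $k\to\infty$ and $\theta\to0$

By (2), $\theta=\mu\tau^{d+1}$ and $(L/\tau)^d=\theta^{-k}$. In particular $L\gg k\tau$. We show that, in probability,
$$\frac{\sigma_k}{k\tau}\to w_*\quad\text{and}\quad\frac{\hat\sigma_k}{k\tau}\to w_*,\qquad\text{where } w_*=\frac{d+1}\gamma. \tag{7}$$

*Lower bound.* Replace $\omega$ by the smaller weight $e^{-\gamma u/\tau}$. A good link requires the parent's cluster to live for time $\sqrt\eta\,\tau$. By Lemma 6(b), the conditional mean weight of good links is at most
$$(1+o(1))\,\mu p|D|\int_0^\infty u^de^{-\gamma u/\tau}\,du=(e^{-(d+1)}+o(1))\,\theta .$$
The conditional mean weight of all links is at most $C\theta$. By Proposition 11, we need only consider lines with $o(k)$ bad links, whose positions can be chosen in $e^{o(k)}$ ways. Arguing as in (5),
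$$P(\sigma_k\le wk\tau)\le o(1)+\exp\big(k(\gamma w-(d+1)+o(1))\big).$$
This tends to zero for $w<w_*$. The same calculation, with no bad links, applies to $\hat\sigma_k$.

*Upper bound.* As in [9, Proposition 15], we follow first mutations only. Fix $w>w_*$, then a small $\varepsilon$, then a large $A$. From a mutation, step to the first later mutation in its cluster. Each step raises the type by at least one.

Call a step *regular* if its duration $u\tau$ has $u\in[1/A,A]$ and the cluster stays within distance $2A\tau$ of its origin until the step ends. Before the end of a regular step, the integrated mutation rate in the cluster is $O(\theta)=o(1)$. By Lemma 6, the subprobability density of $u$ on regular steps is therefore at least $(1-o(1))\,\theta p|D|u^d$, uniformly on $[1/A,A]$. The strong Markov property lets us multiply these bounds over successive steps.

Let $f$ be the gamma density with shape $d+1$ and mean $w$. Then
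$$p|D|u^d=(w/w_*)^{d+1}e^{(d+1)(u/w-1)}f(u).$$
For large $A$, the density $f$ gives mass at least $1-\varepsilon$ to $[1/A,A]$, and its conditional mean there is within $\varepsilon/2$ of $w$. Consider the event that $k-1$ successive steps are regular and their average value of $u$ is within $\varepsilon$ of $w$. By the law of large numbers, its probability is at least
$$\tfrac12\Big[(1-o(1))(1-\varepsilon)(w/w_*)^{d+1}e^{-(d+1)\varepsilon/w}\,\theta\Big]^{k-1}\ge((1+c)\theta)^{k-1},$$
provided $\varepsilon$ is small.

The torus contains at least $c\,\theta^{-k}k^{-d}$ disjoint balls of radius $3Ak\tau$. In each, start from the first mutation within distance $\tau$ of the centre. This mutation occurs before time $\tau$ with probability at least $c\theta$. The trials depend on disjoint parts of the graphical construction, so they are independent.

The mean number of successful trials is at least $ck^{-d}(1+c)^{k-1}\to\infty$. So w.h.p. $\sigma_k\le\tau+(w+\varepsilon)k\tau$. The same argument applies to $\hat\sigma_k$, where the cluster of a marked point is its cone and that of an unmarked point is empty. This proves (7) and Theorem 2. ∎

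## 7. Proofs of Theorems 3 and 1

### The constant $\kappa$ and the function $J$

Call the set of points between $(0,0)$ and $(0,t)$ a *diamond* of height $t$. Longest chains in such sets were studied by Bollobás and Brightwell [4]. Stacking diamonds gives
$$P(\Lambda(s+t)\ge i+j)\ge P(\Lambda(s)\ge i)\,P(\Lambda(t)\ge j). \tag{8}$$
Counting chains gives
$$P(\Lambda(t)\ge n)\le\frac{(d!\,|D|\,t^{d+1})^n}{(n(d+1))!}. \tag{9}$$

By Kingman's theorem, $\Lambda(t)/t\to\kappa=\sup_tE\Lambda(t)/t$. Taking $t=|D|^{-1/(d+1)}$ gives $\kappa\ge c_d|D|^{1/(d+1)}$, and (9) gives $\kappa\le C_d|D|^{1/(d+1)}$.

By (8) and Fekete's lemma, $J$ exists and is finite, nonincreasing and convex on $(0,\infty)$. Moreover,
$$P(\Lambda(wn)\ge n)\le e^{-nJ(w)}\quad\text{for every }n. \tag{10}$$
The function $J$ vanishes for $w>1/\kappa$. It is positive for $w<1/\kappa$ by (3), and it tends to infinity at $0$ by (9). So $J$ is a continuous decreasing bijection from $(0,1/\kappa]$ onto $[0,\infty)$.

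For $d=1$, an area-preserving linear map turns the diamond into a square of side $s=t\sqrt{(a-b)/2}$ with the coordinatewise order. There the longest chain is asymptotic to $2s$, by the theorem of Logan–Shepp and Vershik–Kerov. Seppäläinen [17] proved that for $y\ge2$ its length is at least $ys$ with probability
$$\exp\Big(-s\big(2y\cosh^{-1}(y/2)-2\sqrt{y^2-4}+o(1)\big)\Big).$$
These facts give the stated formulas for $\kappa$ and $J$.

### Proof of Theorem 3

Since $L/\ell\to\infty$, (2) gives $\theta^{-(k-d/(d+1))}=N\mu^{d/(d+1)}$. So $\beta=\infty$ falls under Case III, and (7) is the claim.

Let $\beta<\infty$, and measure space and time in units of $\ell$. The marked points then have intensity one, on a torus of side $Y\to\infty$ with $Y^d=e^{\beta k+o(k)}$. By Theorem 2 and $\zeta_{k-1}\le\hat\sigma_k\le\zeta_k$, it suffices to prove that in these units
$$\zeta_k/k\to J^{-1}(\beta)\quad\text{in probability}. \tag{11}$$

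First let $w>J^{-1}(\beta)$. If $\beta>0$, the torus holds $e^{\beta k+o(k)}$ disjoint diamonds of height $wk$. Each contains a chain of length $k$ with probability $e^{-kJ(w)+o(k)}$, and $J(w)<\beta$. If $\beta=0$, stack diamonds of a fixed height $t$ with $E\Lambda(t)/t>1/w$, and use the law of large numbers. In both cases $\zeta_k\le wk$ w.h.p.

Now let $w<J^{-1}(\beta)$. Divide $[0,wk]$ into $n$ slabs of equal duration $s$, where $s\to\infty$ and $s=o(\min(Y,k))$. A chain of length $k$ lies on a curve of speed at most one. Record the curve's positions $y_0,\dots,y_n$ at the slab boundaries, rounded to a grid of mesh about one. Record also the number $k_i$ of chain points in slab $i$. Since $n=o(k)$, the number of possible records is at most
$$CY^d(Cs^d)^n\binom{k+n}n=e^{\beta k+o(k)}.$$

For a fixed record, let $E_i$ be the event that slab $i$ contains a chain of $k_i$ points between $(y_{i-1},(i-1)s-C)$ and $(y_i,is+C)$. These events are independent. Since $s=o(Y)$, they have the same probabilities as in $\mathbb R^d$.

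Concatenating such a chain with an independent copy reflected by $x\mapsto-x$ gives $P(E_i)^2\le P(\Lambda(2s+4C)\ge2k_i)$. By (8) and (10),
$$\prod_iP(E_i)\le P\big(\Lambda(2wk+4Cn)\ge2k\big)^{1/2}\le e^{-kJ(w+o(1))}.$$
Since $J(w)>\beta$, a union bound gives $P(\zeta_k\le wk)\to0$. This proves (11). ∎

### Proof of Theorem 1

Fix $\mu$ and $L$. In each unit of time, there is a positive probability, independent of the past, that no mutation occurs and open paths join every site to every site. Then $h$ becomes constant. So the process regenerates, up to an additive constant, with cycles of finite mean. The gain in a cycle is at most the number of mutations in it, and is positive with positive probability. The renewal–reward theorem gives, almost surely,
$$h_t(0)/t\to V\in(0,\infty),\qquad\sigma_k/k\to1/V .$$

The continuum model with marked intensity one on a torus of side $y$ also regenerates. It does so after any point-free time interval longer than the diameter. Hence $\zeta_k/k$ converges to a constant, which we call $1/v(y)$.

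Each increase of $H$ needs a new marked point. Conversely, the first marked point to arrive after the top type has covered the torus increases $H$. Thus
$$y^{-d}\le1/v(y)\le y^{-d}+Cy,$$
and $v(y)\sim y^d$ as $y\to0$. Applying (11) with $y\to\infty$ and with $k$ growing fast enough gives $v(y)\to\kappa$.

Finally, take any sequence with $\mu\to0$ and $L\to\infty$. Choose $k\ge\log N$ so large that both $V\sigma_k/k$ and $\ell^{-1}v(L/\ell)\,\hat\sigma_k/k$ tend to one in probability. Then $\mu N^{1/k}\le e\mu\to0$, and Theorem 2 gives $V\sim\ell^{-1}v(L/\ell)$. ∎

## 8. Proof of Theorem 4

Put $\Delta=t^{1/2}\log t$ and $Q=[-Ct,Ct]\times[0,t]$ with $C$ large. By the path count in Section 4, w.h.p. every path ending at $(0,t)$ stays in $Q$. The mean number of mutations in $Q$ is $O(\mu t^2)=O(t)$. Mark a mutation if its cluster lives for time $4\Delta$.

In one dimension a cluster is an interval. Until it dies, its endpoints are random walks with outward drift $a-b$. By exponential bounds for random walks and a union bound, w.h.p. the following holds for every mutation $(x,s)\in Q$ and all $u\le t$.

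(i) At time $s+u$ its cluster lies in $B(x,u+\Delta)$. If the mutation is marked, the cluster also contains $B(x,u-\Delta)$.

Also, w.h.p. any two points $(x,s)$ and $(x',s')$, among $(0,t)$ and the mutations in $Q$, satisfy:

(ii) $|s-s'|>4\Delta$ and $\big|\,\|x-x'\|-|s-s'|\,\big|>4\Delta$.

Indeed, the mean number of pairs violating (ii) is $O(\mu^2t^3\Delta+\mu t\Delta)$. This is $o(1)$ because $c<4/7$.

Assume (i) and (ii). For two such points, $z'$ lies in the cluster of $z$ if and only if $z$ is marked and $z\prec z'$. In that case the cluster of $z'$, together with its neighbours, stays inside the cluster of $z$ until time $t$.

By Lemma 5(a), $h_t(0)$ is at least the length of the longest marked chain below $(0,t)$. For the reverse inequality, treat $(0,t)$ as a mutation and trace its line. The path of the first link is open, since no type is negative. If the path from $z_{i-1}$ to $z_i$ is open, then the cluster of $z_i$ and its neighbours have type at least $i-1$. As in Lemma 9, the next path is then open too. So the mutations on the line form a marked chain below $(0,t)$, and $h_t(0)$ equals the length of the longest such chain.

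Given mutation positions that satisfy (ii), the marks depend on disjoint time intervals. They are therefore independent, and each has probability $p+O(e^{-c'\Delta})$ for some $c'>0$. Spreading each point uniformly over a unit spatial interval changes no order relation. So the law of $h_t(0)$ is within $o(1)$, in total variation, of that of the longest chain below $(0,t)$ in a Poisson process of intensity $p\mu$ on $\mathbb R\times[0,t]$.

The triangle below $(0,t)$ contains on average $p\mu(a-b)t^2=m^2/2$ points, and $m\to\infty$. By the flat PNG theorem of Baik–Rains and Prähofer–Spohn [2, 15], the longest chain in such a triangle has length $m+\frac12m^{1/3}\chi_m$, where $\chi_m$ converges in law to the GOE Tracy–Widom distribution. ∎
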